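\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}[lem]{Definition}
\newtheorem*{rem*}{Remark}

\title{\bf On the laws that can occur in temporal distributional limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck found Gaussian temporal limit theorems for certain circle rotations, whereas Dolgopyat--Sarig and Fr\"uhwirth--Hauke showed that a piecewise smooth function has no temporal limit law over a typical rotation. We determine which temporal limit laws are possible at all. If the Birkhoff sums of a measurable function over an ergodic probability preserving map satisfy a temporal distributional limit theorem along almost every orbit, then the limit is uniform, Gaussian, or of Pearson type IV or V. Conversely, each of these laws, the Cauchy law among them, occurs over every aperiodic ergodic automorphism. For a continuous function of mean zero over a minimal homeomorphism, a limit theorem along all orbits is necessarily Gaussian. For functions of bounded variation over any given irrational rotation, we find exactly which laws occur along one, almost every, and every orbit.
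\end{abstract}

\section{Introduction and main results}

Given a map $T:X\to X$, a function $f:X\to\R$ and a point $x\in X$, we consider the Birkhoff sums
\[
S_N(x)=S_N(f,T,x)=\sum_{n=0}^{N-1}f(T^nx).
\]
Let $\nu$ be a probability measure on $\R$ which is non-degenerate, that is, not a point mass. In the terminology of Dolgopyat and Sarig \cite{DS17}, a \emph{temporal distributional limit theorem} (TDLT) with limit $\nu$ holds at $x$ if there are $A_M\in\R$ and $B_M\to\infty$ such that
\begin{equation}\label{TDLT}
\lim_{M\to\infty}\frac1M\#\Big\{1\le N\le M:\ \frac{S_N(x)-A_M}{B_M}\le a\Big\}=\nu((-\infty,a])
\end{equation}
whenever $\nu(\{a\})=0$. Both sequences may depend on $x$. If $\nu$ is Gaussian, one speaks of a temporal central limit theorem (TCLT).

The subject began with the irrational rotation $T_\alpha x=x+\alpha$ of $\T=\R/\Z$. Beck \cite{Beck} proved a TCLT at $x=0$ for quadratic irrationals $\alpha$ and for the functions $\{x\}-\frac12$ and $\mathbf 1_{[0,\beta)}-\beta$ with rational $\beta$. After the work in \cite{ADDS,DS17}, the result on indicator functions was extended as follows \cite{BU}.

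\medskip
\noindent{\bf Theorem A.} (Bromberg, Ulcigrai, 2018). {\it Let $\alpha$ be badly approximable, and let $\beta\in(0,1)$ be rational or, more generally, badly approximable with respect to $\alpha$. Then $\mathbf 1_{[0,\beta)}-\beta$ satisfies a TCLT over $T_\alpha$ at every $x\in\T$.}
\medskip

Further Gaussian theorems are known for rotations \cite{Borda,DS26}, horocycle flows \cite{DS17}, substitutions \cite{PS} and odometers \cite{AC}. In the negative direction, Dolgopyat and Sarig \cite{DS18} proved that a piecewise smooth function of mean zero satisfies no TDLT for almost every pair $(\alpha,x)$. The exceptional set of starting points was removed in \cite{FH}.

\medskip
\noindent{\bf Theorem B.} (Fr\"uhwirth, Hauke, 2024). {\it Let $f:\T\to\R$ be piecewise smooth, with mean zero and at least one jump. For almost every $\alpha$, there is no $x\in\T$ at which $f$ satisfies a TDLT over $T_\alpha$.}
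\medskip

These results leave open which laws $\nu$ can appear in \eqref{TDLT}. In the examples known to us, the limit is either Gaussian or uniform, the uniform law being a consequence of the ergodic theorem when $f$ has non-zero mean. Other laws have been found along subsequences of $M$ \cite{DS20,FH}, and the Cauchy law appears when $\alpha$ is also chosen at random \cite{DS20}. For \emph{spatial} limit theorems, where $N$ is fixed and $x$ is random, there is no restriction: following Burton and Denker \cite{BD}, Thouvenot and Weiss \cite{TW} showed that every law is the limit of the normalized sums of some ergodic process (see also \cite{AW}).

We show that the temporal problem has a different answer. The possible limits form an explicit family with finitely many parameters, and this family contains more than the two known types.

\begin{df}[The class $\cP$]\label{defP}
A law belongs to $\cP$ if, after an invertible affine change of variable, it has a density proportional to one of
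\begin{align*}
&e^{-y^2/2}, \tag{G}\\
&(1+y^2)^{-m}e^{\kappa\arctan y},\qquad m>\tfrac12,\ \kappa\in\R, \tag{IV}\\
&y^{-m}e^{-1/y}\,\mathbf 1_{(0,\infty)}(y),\qquad m>1. \tag{V}
\end{align*}
We refer to these densities as the normal forms.
\end{df}

The labels (IV) and (V) are those of Pearson's system of distributions. Type (IV) contains the Cauchy and Student laws, and type (V) consists of the inverse gamma laws.

\begin{thm}\label{thm1}
Let $T$ be an ergodic measure preserving map of a probability space $(X,\mu)$ and let $f:X\to\R$ be measurable. Suppose that a TDLT holds at every point of a set of positive measure. Then a TDLT with one and the same limit $\nu$ holds at almost every point, and the following is true.
\begin{itemize}
\item[(i)] Either $\nu$ is the uniform distribution on an interval, or $\nu\in\cP$.
\item[(ii)] If $\nu\in\cP$, then $(B_M)$ is slowly varying for almost every $x$, and $S_N/N^\delta\to0$ in measure for every $\delta>0$.
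\item[(iii)] If $f$ is integrable, then $\nu$ is uniform if and only if $\int f\dd\mu\ne0$.
\end{itemize}
\end{thm}

The uniform law is realized by $f=1$. No other law can be removed from the list either.

\begin{thm}\label{thm2}
Let $T$ be an invertible ergodic measure preserving map of a non-atomic standard probability space, and let $\nu\in\cP$. Then there is a bounded measurable function of mean zero that satisfies a TDLT with limit $\nu$ at almost every point.
\end{thm}

Theorem A holds at every starting point. This property alone forces the limit to be Gaussian.

\begin{thm}\label{thm3}
Let $T$ be a minimal homeomorphism of a compact metric space $X$ with an ergodic invariant probability measure $\mu$. Let $f$ be a bounded Borel function which is continuous at $\mu$-almost every point and has $\int f\dd\mu=0$. Suppose that the set of points at which some TDLT holds is not meagre. Then a TCLT holds at every point whose two-sided orbit avoids the discontinuities of $f$.
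\end{thm}

We now return to rotations. Recall that the law of $Y$ is \emph{self-decomposable} if, for every $c\in(0,1)$, it is also the law of $cY+Z_c$ for some $Z_c$ independent of $Y$.

\begin{thm}\label{thm4}
Let $\alpha$ be irrational. The following table lists all non-degenerate laws $\nu$ for which some $f:\T\to\R$ of bounded variation and mean zero satisfies a TDLT over $T_\alpha$ with limit $\nu$ at the indicated points.
\begin{center}\upshape
\begin{tabular}{l|c|c}
 & $\alpha$ badly approximable & all other $\alpha$\\ \hline
at least one $x$ & Gaussian laws & self-decomposable laws\\
almost every $x$ & Gaussian laws & the class $\cP$\\
every $x$ & Gaussian laws & Gaussian laws
\end{tabular}
\end{center}
Every law in the last column is realized by some $f\in C^1(\T)$. One can take $f\in C^\infty(\T)$ if $\alpha$ is a Liouville number, and $f$ real-analytic if $\liminf_{q\to\infty}\|q\alpha\|^{1/q}=0$.
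\end{thm}

\begin{rem*}
In particular, for almost every fixed $\alpha$ there is a $C^1$ function with a temporal Cauchy law at almost every point. This function depends on $\alpha$, whereas in Theorem B the function is fixed first. We do not address the question for which $\alpha$ a given function satisfies a TDLT.

Theorem \ref{thm1} also gives a general obstruction. If $f$ is integrable with mean zero and $\mu(|S_N|>N^\delta)\not\to0$ for some $\delta>0$, then a TDLT holds at almost no point. This applies, for example, whenever the usual spatial central limit theorem holds with positive variance.
\end{rem*}

The idea behind Theorem \ref{thm1} is that a TDLT along almost every orbit describes the sums on most time windows, and not only on $[1,M]$. Unless the sums are asymptotically linear, we can tile a long window by shorter ones whose normalizations lie at a prescribed small distance from that of the long window. Then $\nu$ is an average of its own affine images over arbitrarily small circles in the affine group. The infinitesimal form of this mean value property is Pearson's differential equation. For Theorem \ref{thm2}, we build a function whose normalizations perform a random walk on the affine group.

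Several ingredients are borrowed. The tiling is the one used in the proof of the ergodic theorem in \cite{KW}. The laws (IV) and (V) are known to be hitting distributions of diffusions on the affine group, see Dufresne \cite{Duf}, Paulsen \cite{Pau} and Baldi, Casadio Tarabusi, Fig\`a-Talamanca and Yor \cite{BCFY}. Lemma \ref{walk} is a discrete version of this fact. Writing $f$ as a series of coboundaries is a standard device (see, e.g., \cite{LV}), and Theorem \ref{thm3} uses the John--Nirenberg argument \cite{JN} in the form given by Str\"omberg \cite{Str}.

Section \ref{sec2} fixes notation and collects standard facts. Theorem \ref{thm1} is proved in Section \ref{sec3}. Section \ref{sec4} contains the construction that proves Theorem \ref{thm2} and is used again for Theorem \ref{thm4}. The proofs of Theorems \ref{thm3} and \ref{thm4} are given in Section \ref{sec5}.

\section{Prerequisites}\label{sec2}

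\subsection*{Notation}
We write $\|x\|$ for the distance from $x$ to $\Z$, $\lambda$ for the Haar measure on $\T$, and $U$ for a random variable that is uniform on $[0,1]$. Derivatives of measures are taken in the sense of distributions.

Let $\Aff$ be the group of maps $g(y)=a+by$ with $a\in\R$ and $b>0$. We put $\slope(g)=b$ and $|g|=(a^2+(b-1)^2)^{1/2}$. The image of a measure $\rho$ under $g$ is denoted by $g\rho$, and its image under $y\mapsto cy$ by $[c]\rho$.

Let $\cM$ be the space of probability measures on $\R$ with the metric
\[
d(\rho,\sigma)=\sup\Big\{\Big|\int\varphi\dd\rho-\int\varphi\dd\sigma\Big|:\ |\varphi|\le1,\ \mathrm{Lip}(\varphi)\le1\Big\}.
\]
This space is complete and separable, and $d$ induces weak convergence. We use the following properties without further comment. The metric is jointly convex and is bounded by the total variation norm. It does not increase when both measures are convolved with the same law, and $d(g\rho,g\sigma)\le\max(1,\slope(g))\,d(\rho,\sigma)$. The laws of two random variables $Y_1,Y_2$ are at distance at most $\E\min(2,|Y_1-Y_2|)$.

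For a bounded set $I\subseteq[0,\infty)$ containing an integer, $\omega_I=\omega_I(x)$ is the law of $S_n(x)$ when $n$ is uniform on $I\cap\Z$. We abbreviate $\omega_M=\omega_{[0,M)}$. Thus \eqref{TDLT} says that $g_M^{-1}\omega_M(x)\to\nu$ for some $g_M\in\Aff$ with $\slope(g_M)\to\infty$. Note that $\omega_{[n,n+M)}(x)$ is a translate of $\omega_M(T^nx)$.

\subsection*{Types and canonical normalization}
We need the convergence of types theorem \cite[Theorem 14.2]{Bil}: if $\rho_k\to\nu$ and $g_k\rho_k\to\rho$ with $g_k\in\Aff$ and with $\nu,\rho$ non-degenerate, then $g_k$ converges to the unique $g\in\Aff$ with $\rho=g\nu$.

It is convenient to choose the normalization canonically. Put
\[
\Phi(\rho,b)=\iint e^{-|y-z|/b}\dd\rho(y)\dd\rho(z),\qquad \rho\in\cM,\ b>0.
\]
For $\vartheta\in(0,1)$, let $\cU=\cU_\vartheta$ be the set of $\rho$ with $\Phi(\rho,b)<\vartheta$ for some $b$. It is open and $\Aff$-invariant, and the union of the sets $\cU_\vartheta$ over rational $\vartheta$ is the set of non-degenerate laws. For such a law, $\Phi(\rho,b)$ increases strictly to $1$ as $b\to\infty$. Hence, for $\rho\in\cU$, the equations
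\[
\Phi(\rho,b)=\vartheta,\qquad \int\arctan\frac{y-a}{b}\dd\rho(y)=0
\]
have a unique solution $a=a(\rho)$, $b=b(\rho)$. By strict monotonicity, it depends continuously on $\rho$. Define $\Gamma(\rho)\in\Aff$ and $\rho^*\in\cU$ by
\[
\Gamma(\rho)(y)=a(\rho)+b(\rho)y,\qquad \rho^*=\Gamma(\rho)^{-1}\rho.
\]
Then $\Gamma(g\rho)=g\Gamma(\rho)$, and the set of $\rho\in\cU$ with $\rho=\rho^*$ is closed in $\cM$. If $\nu=\nu^*\in\cU$, then
\begin{equation}\label{canon}
g_k^{-1}\rho_k\to\nu\quad\Longrightarrow\quad \rho_k\in\cU\text{ for large }k,\quad \rho_k^*\to\nu,\quad g_k^{-1}\Gamma(\rho_k)\to\id .
\end{equation}

\begin{lem}\label{inv}
Let $Z_\vartheta$ be the set of $x$ such that $\omega_M(x)\in\cU_\vartheta$ for large $M$, $b(\omega_M(x))\to\infty$, and $\nu_x=\lim\omega_M(x)^*$ exists. A TDLT holds at $x$ if and only if $x\in Z_\vartheta$ for some rational $\vartheta$. The set $Z_\vartheta$ and the map $x\mapsto\nu_x$ are measurable and $T$-invariant.
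\end{lem}

\begin{proof}
The first claim follows from \eqref{canon}, and measurability follows from the Cauchy criterion. Invariance also follows from \eqref{canon}, because $\omega_M(Tx)$ is within $2/M$ in total variation of a translate of $\omega_M(x)$.
\end{proof}

\subsection*{Continued fractions and the Denjoy--Koksma inequality}
Let $q=q_k$ be the denominator of a convergent of $\alpha$. The points $n\alpha$, $0\le n<q$, are at mutual distance at least $1/(2q)$, and every point of $\T$ is within $2/q$ of one of them. If $f$ has bounded variation and mean zero, then
\begin{equation}\label{DK}
|S_{q}(f,T_\alpha,x)|\le\Var(f)\qquad\text{for all }x\in\T,
\end{equation}
see \cite{Her}. The number $\alpha$ is badly approximable if $\inf_{q\ge1}q\|q\alpha\|>0$. In this case $q_{k+1}/q_k$ is bounded.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Preparatory Lemmas}

We first characterize $\cP$ by the equation
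\begin{equation}\label{pearson}
\int(Q\varphi''+L\varphi')\dd\nu=0\qquad\text{for all }\varphi\in C_c^\infty(\R).
\end{equation}

\begin{lem}\label{ode}
(a) Let $Q\ge0$ and $L$ be real polynomials, not both zero, with $\deg Q\le2$ and $\deg L\le1$. Every non-degenerate $\nu\in\cM$ satisfying \eqref{pearson} belongs to $\cP$.

(b) The normal forms (G), (IV) and (V) are the only solutions $\nu\in\cM$ of \eqref{pearson} for, respectively,
\[
(Q,L)=(1,\,-y),\qquad (1+y^2,\ \kappa+(2-2m)y),\qquad (y^2,\ 1+(2-m)y).
\]
\end{lem}

\begin{proof}
By \eqref{pearson}, the distribution $(Q\nu)'-L\nu$ is a constant $C$. We test it against $\chi(y/R)$, where $\chi\in C_c^\infty(\R)$ has integral $1$. This gives
\[
|C|R=O\Big(\int\min(1+|y|,R)\dd\nu\Big)=o(R),\qquad R\to\infty.
\]
Hence $(Q\nu)'=L\nu$. If $Q=0$, then $L\nu=0$ and $\nu$ is degenerate. Otherwise, after an affine substitution and multiplication by a positive constant, $Q$ is $1$, $1+y^2$ or $y^2$. On every open interval where $Q>0$, the measure $\nu$ has a density proportional to $Q^{-1}\exp(\int L/Q)$. In the first two cases this determines $\nu$, and integrability shows that $\nu$ is Gaussian or of the form (IV).

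Let $Q=y^2$ and $L=l_0+l_1y$. On the two open half-lines, the density is $C_\pm|y|^{l_1-2}e^{-l_0/y}$. If $C_\pm\ne0$, then integrability at infinity forces $l_1<1$, and integrability at $0$ then forces $\pm l_0>0$. So $\nu=\delta_0$ if $l_0=0$. If $l_0\neq0$, at most one half-line carries mass, and the density is smooth and solves the equation on all of $\R$. The atom at $0$ must then solve it too, that is, $l_0\nu(\{0\})=0$. Thus $\nu$ is determined, and it is the image of a normal form (V) under $y\mapsto l_0y$. This proves (a), and inserting the given pairs $(Q,L)$ proves (b).
\end{proof}

\begin{lem}\label{mean}
Let $\nu$ be non-degenerate. Suppose that for every $r\in(0,\frac12)$ there is a probability measure $\pi_r$ on $\{g\in\Aff:|g|=r\}$ with $\nu=\int g\nu\dd\pi_r(g)$. Then $\nu\in\cP$.
\end{lem}

\begin{proof}
Put $L_r(y)=\int(g(y)-y)\dd\pi_r(g)$ and $Q_r(y)=\frac12\int(g(y)-y)^2\dd\pi_r(g)\ge0$. Let $\varphi\in C_c^\infty(\R)$. The functions $\varphi\circ g$ with $|g|\le\frac12$ vanish outside a fixed compact set, so Taylor's formula gives
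\[
0=\iint(\varphi\circ g-\varphi)\dd\nu\dd\pi_r(g)=\int(Q_r\varphi''+L_r\varphi')\dd\nu+O_\varphi(r^3).
\]
The coefficients of $1$ and $y^2$ in $Q_r$ add up to $r^2/2$. So the sum of the absolute values of all coefficients of $Q_r$ and $L_r$ is at least $r^2/2$. We divide by this sum and let $r\to0$ along a suitable sequence. This yields \eqref{pearson} with $Q\ge0$ and $(Q,L)\ne(0,0)$, and Lemma \ref{ode} applies.
\end{proof}

\begin{lem}\label{deriv}
Let $\sigma$ be non-degenerate. Suppose that $g_k\sigma=(1-\eta_k)\sigma+\eta_k\rho_k$, where $g_k\in\Aff$, $0<\eta_k\to0$ and $\rho_k\to\rho$ in $\cM$. Then $\rho=\sigma-(L\sigma)'$ for a real polynomial $L$ of degree at most $1$.
\end{lem}

\begin{proof}
We may assume $\rho\ne\sigma$, so that $g_k\ne\id$ for large $k$. By convergence of types, $g_k\to\id$. Write $g_k(y)=y+|g_k|L_k(y)$ and pass to a subsequence along which $L_k\to L_\infty\ne0$. In the sense of distributions,
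\[
\frac{g_k\sigma-\sigma}{|g_k|}\to-(L_\infty\sigma)',\qquad \frac{g_k\sigma-\sigma}{\eta_k}\to\rho-\sigma .
\]
If the first limit were zero, then $L_\infty\sigma$ would be a multiple of Lebesgue measure. This multiple would vanish since $\int|L_\infty|(1+|y|)^{-1}\dd\sigma<\infty$, and $\sigma$ would be degenerate. So the first limit is not zero. Therefore $|g_k|/\eta_k$ has a finite limit, and the claim follows.
\end{proof}

The next notion describes the distribution of the Birkhoff sums near time $tM$.

\begin{df}[Profiles]
Let $\nu$ be non-degenerate. A $\nu$-profile is a measurable family $(\rho_t)_{0\le t\le1}$ in $\cM$ such that each of the averages
\[
\rho_{s,t}=\frac1{t-s}\int_s^t\rho_u\dd u,\qquad 0\le s<t\le1,
\]
is a point mass or of the form $g\nu$ with $g\in\Aff$, and such that $\rho_{0,1}=\nu$.
\end{df}

We call $t\in(0,1)$ \emph{regular} if $h^{-1}\int_{t-h}^{t+h}d(\rho_u,\rho_t)\dd u\to0$ as $h\to0$. Since $\cM$ is separable, almost every $t$ is regular by Lebesgue's differentiation theorem. At a regular point we have $\rho_{t,t+h}\to\rho_t$, so $\rho_t$ is a point mass or of the form $g\nu$.

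Suppose that $\rho_{s,t}$ is non-degenerate. Then so are $\rho_{s,t+h}$ and $\rho_{s-h,t}$, and they are therefore images of $\rho_{s,t}$ under $\Aff$. Lemma \ref{deriv} shows that for each regular endpoint $u\in\{s,t\}$ there is $L$ with
\begin{equation}\label{endpoint}
\rho_u=\rho_{s,t}-(L\rho_{s,t})',\qquad \deg L\le1.
\end{equation}

\begin{lem}\label{profile}
Let $(\rho_t)$ be a $\nu$-profile.

(a) If $\rho_t=\delta_{w(t)}$ for almost every $t$, then $\nu$ is uniform and $w$ agrees almost everywhere with an affine function.

(b) If $\nu\in\cP$, then $\rho_t=\nu$ for almost every $t$.
\end{lem}

\begin{proof}
(a) Since $\nu$ is non-degenerate, there are regular points $s<t$ such that $\rho_s$ and $\rho_t$ are distinct point masses. Take any such pair and let $c_1<c_2$ be the two values $w(s),w(t)$. By regularity, $\sigma=\rho_{s,t}$ is non-degenerate. Let $F$ be its distribution function. By \eqref{endpoint} we have $\delta_{c_i}=\sigma-(L_i\sigma)'$, and integration gives
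\[
L_i\sigma=(F-\mathbf 1_{[c_i,\infty)})\dd y,\qquad i=1,2.
\]
The constants of integration vanish because $\int|L_i|(1+|y|)^{-1}\dd\sigma<\infty$. With $L=L_2-L_1$, we obtain $L\sigma=\mathbf 1_{[c_1,c_2)}\dd y$. On a subinterval of $(c_1,c_2)$ without zeros of $L$, it follows that $F'=1/L$ and $F=L_2/L$. Hence $L=L_2'L-L_2L'$, and the right-hand side is a constant. So $\sigma$ is uniform on $[c_1,c_2]$, and $\nu$ is uniform as well.

In particular, $w$ is essentially bounded and its level sets are null. For almost every $s$, the argument above therefore applies to almost every $t>s$. Computing the mean of $\sigma$ gives
\[
\int_s^tw(u)\dd u=(t-s)\frac{w(s)+w(t)}2 .
\]
So the absolutely continuous function $P(t)=\int_s^t(w(u)-w(s))\dd u$ satisfies $(t-s)P'=2P$ almost everywhere. Thus $P(t)/(t-s)^2$ is constant and $w$ is affine on $(s,1)$. It remains to let $s\to0$.

(b) Let $t$ be regular. Since $t\rho_{0,t}\le\nu$, the measure $\rho_{0,t}$ has no atoms, so it is an affine image of $\nu$ and has a smooth density $p$. By \eqref{endpoint}, $\rho_t$ has the density $p_1=p-(Lp)'$. Hence $\rho_t$ is not a point mass, and $p_1(y)=b^{-1}p((y-a)/b)$ for some $a\in\R$ and $b>0$. We claim that $p_1=p$.

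After an affine substitution, $p$ is in normal form. On a half-line where $p$ and $p_1$ are positive, we have $p_1=Rp$ with the rational function $R=1-L'-Lp'/p$. This gives an identity of rational functions,
\[
R'/R=p_1'/p_1-p'/p .
\]
The left-hand side vanishes at infinity and has only simple poles.
\begin{itemize}
\item In case (G), the right-hand side is a polynomial. So it is zero and $p_1=p$.
\item In case (V), the double poles $b(y-a)^{-2}$ and $y^{-2}$ must cancel. So $(a,b)=(0,1)$.
\item In case (IV), $p'/p=(\kappa-2my)/(1+y^2)$ has a simple pole at $\mathrm i$ with a residue of real part $-m$, and the poles of $p_1'/p_1$ are $a\pm\mathrm ib$. Suppose $(a,b)\ne(0,1)$. Then the residue of the right-hand side at $\mathrm i$ has real part $m>0$. On the other hand $L\ne0$, so $L(\mathrm i)\ne0$ and $R$ has a simple pole at $\mathrm i$. The residue of $R'/R$ is then $-1$, a contradiction.
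\end{itemize}
Thus $\rho_t=\rho_{0,t}$ for almost every $t$. For bounded continuous $\varphi$, the locally absolutely continuous function $t\mapsto\int\varphi\dd\rho_{0,t}$ therefore has derivative zero almost everywhere. So $\rho_{0,t}=\rho_{0,1}=\nu$ for all $t$.
\end{proof}

\subsection{Main Lemma and conclusion of the proof}

Assume the hypotheses of Theorem \ref{thm1}. By Lemma \ref{inv} and ergodicity, there are $\vartheta$ and $\nu=\nu^*\in\cU=\cU_\vartheta$ such that
\begin{equation}\label{aeconv}
\omega_M(x)^*\to\nu\quad\text{and}\quad b(\omega_M(x))\to\infty\qquad\text{for almost every }x.
\end{equation}
This is the first assertion of the theorem. For fixed $x$, we write $\Gamma_M=\Gamma(\omega_M(x))$, and we let $\Lambda_M$ be the law of
\[
\big(n/M,\ \Gamma_M^{-1}(S_n(x))\big)\in[0,1]\times\R
\]
when $n$ is uniform on $\{0,\dots,M-1\}$. By \eqref{aeconv}, the sequence $(\Lambda_M)$ is tight.

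\begin{lem}\label{main}
For almost every $x$, each limit point of $(\Lambda_M)$ has the form $\int_0^1\delta_t\otimes\rho_t\dd t$ with a $\nu$-profile $(\rho_t)$. If, for one of these profiles, $\rho_t$ is non-degenerate for a set of $t$ of positive measure, then $\nu\in\cP$.
\end{lem}

\begin{proof}
For each $k\ge2$, we use \eqref{aeconv} to choose an integer $M_k\ge k$, a number $R_k$, and a set $E_k$ with $\mu(E_k)>1-1/k$ on which
\begin{equation}\label{good}
\omega_j\in\cU\ \text{ and }\ d(\omega_j^*,\nu)\le1/k\quad\text{for all }j\ge M_k,\qquad b(\omega_{M_k})\le R_k .
\end{equation}
Fix a point $x$ satisfying \eqref{aeconv} such that each set $D_k=\{n\ge0:T^nx\in E_k\}$ has natural density $\mu(E_k)$. Almost every $x$ has these properties.

\emph{Step 1: limit points are profiles.} Let $\Lambda_M\to\Lambda$ along a subsequence. The marginals of $\Lambda$ are Lebesgue measure and $\nu$. Hence $\Lambda=\int\delta_t\otimes\rho_t\dd t$ with $\rho_{0,1}=\nu$, and along the subsequence
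\begin{equation}\label{window}
\Gamma_M^{-1}\omega_{[sM,tM)}\to\rho_{s,t},\qquad 0\le s<t\le1 .
\end{equation}
Since $D_k$ has a positive density, it contains an integer $n=sM+o(M)$. By \eqref{good}, the map $g=\Gamma(\omega_{[n,tM)})$ satisfies $d(g^{-1}\omega_{[sM,tM)},\nu)\le1/k+o(1)$. As $k$ is arbitrary, $\omega_{[sM,tM)}$ converges to $\nu$ after a suitable normalization. By convergence of types, $(\rho_t)$ is a $\nu$-profile.

\emph{Step 2: a window in which most subwindows have nearly the same law.} Under the additional hypothesis, there is a regular $t$ with $\rho_t=g_0\nu$. Given $k$, choose $h>0$ such that $t+2h\le1$ and
\[
\frac1h\int_t^{t+2h}d(g_0^{-1}\rho_u,\nu)\dd u<k^{-2}.
\]
By convexity and Fubini's theorem,
\[
d(g_0^{-1}\rho_{t,t+h},\nu)<k^{-2},\qquad \frac1h\int_t^{t+h}d(g_0^{-1}\rho_{u,u+h/k},\nu)\dd u<k^{-2}.
\]
Now take $M=M(k)$ in the subsequence and put
\[
I_k=[tM,(t+h)M)\cap\Z,\qquad \ell_k=\lfloor hM/k\rfloor,\qquad H_k=\Gamma_Mg_0 .
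\]
If $M$ is large enough, then $\ell_k\ge M_k$, $\slope(H_k)\ge2R_k$ and $\#(I_k\cap D_k)\ge(1-1/k)\#I_k$. By \eqref{window} and dominated convergence, we may also assume that
\begin{equation}\label{zoom}
d(H_k^{-1}\omega_{I_k},\nu)<k^{-2},\qquad \frac1{\#I_k}\sum_{n\in I_k}d(H_k^{-1}\omega_{[n,n+\ell_k)},\nu)<k^{-2}.
\end{equation}
Let $J_k$ be the set of $n\in I_k\cap D_k$ with $d(H_k^{-1}\omega_{[n,n+\ell_k)},\nu)\le1/k$. Markov's inequality gives $\#J_k\ge(1-2/k)\#I_k$.

\emph{Step 3: stopping at distance $r$.} Fix $r\in(0,\frac12)$. For $n\in J_k$ and $M_k\le j\le\ell_k$, put
\[
g_{n,j}=H_k^{-1}\Gamma(\omega_{[n,n+j)}).
\]
All limits in this step are taken as $k\to\infty$ and are uniform in $n$ and $j$. By \eqref{good} we have $\slope(g_{n,M_k})\le\frac12$, so $|g_{n,M_k}|>r$. By the definition of $J_k$ and \eqref{canon}, $g_{n,\ell_k}\to\id$. Moreover,
\[
d\big(\Gamma(\omega_{[n,n+j)})^{-1}\omega_{[n,n+j-1)},\nu\big)\le\frac1k+\frac2j\le\frac3k ,
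\]
so \eqref{canon} gives $g_{n,j}^{-1}g_{n,j-1}\to\id$ for $j>M_k$. For large $k$, we can therefore define $\tau(n)$ as the least $j\in(M_k,\ell_k]$ with $|g_{n,j}|\le r$, and then $|g_{n,\tau(n)}|\to r$. By \eqref{good},
\begin{equation}\label{tile}
d\big(H_k^{-1}\omega_{[n,n+\tau(n))},\ g_{n,\tau(n)}\nu\big)\le2/k .
\end{equation}

\emph{Step 4: tiling.} Let $n_1=\min J_k$, and let $n_{i+1}$ be the least element of $J_k$ that is at least $n_i+\tau(n_i)$, as long as there is one. The intervals $[n_i,n_i+\tau(n_i))$ are disjoint. Their union $W$ contains $J_k$, and it contains at most $\ell_k$ integers outside $I_k$. So $\omega_W$ and $\omega_{I_k}$ differ by $O(1/k)$ in total variation. Let $\pi_{r,k}$ be the probability measure on $\Aff$ that gives the points $g_{n_i,\tau(n_i)}$ weights proportional to $\tau(n_i)$. By \eqref{zoom} and \eqref{tile},
\[
d\Big(\nu,\int g\nu\dd\pi_{r,k}(g)\Big)=O(1/k).
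\]
The measures $\pi_{r,k}$ are supported on the compact set $\{|g|\le r\}$. Any limit point $\pi_r$ is supported on $\{|g|=r\}$ and satisfies $\nu=\int g\nu\dd\pi_r(g)$. Lemma \ref{mean} shows that $\nu\in\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $x$ as in Lemma \ref{main} and write $\Gamma_M(y)=a_M+b_My$. Part (i) follows by applying Lemma \ref{main} and Lemma \ref{profile}(a) to any limit point of $(\Lambda_M)$.

(ii) By Lemma \ref{profile}(b), $\Lambda_M$ converges to the product of Lebesgue measure and $\nu$. Hence $\Gamma_M^{-1}\omega_K\to\nu$ uniformly for $M/2\le K\le M$. By \eqref{canon}, we have $b_K\sim b_M$ and $a_K-a_M=o(b_M)$ in this range. So $(b_M)$ is slowly varying, and by convergence of types the same holds for any admissible $(B_M)$. Repeated halving of $M$ also gives $|a_M|+b_M=o(M^\delta)$ for every $\delta>0$. Thus, for almost every $x$, only $o(M)$ integers $n\le M$ satisfy $|S_n(x)|>M^\delta$. Since $S_M=S_n+S_{M-n}\circ T^n$ for $0\le n\le M$, dominated convergence yields
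\[
\mu(|S_M|>2M^\delta)\le\frac2{M+1}\sum_{n=0}^M\mu(|S_n|>M^\delta)\to0 .
\]
As $\delta$ is arbitrary, (ii) follows.

(iii) If $\int f\dd\mu\ne0$, then $S_n\sim n\int f\dd\mu$ almost everywhere, so $\nu$ is uniform. Conversely, let $\nu$ be uniform. Then $\nu\notin\cP$. By Lemmas \ref{main} and \ref{profile}(a), every limit point of $(\Lambda_M)$ is carried by the graph of one of the two affine functions $w$ for which $w(U)$ has law $\nu$. So there are real numbers $p_M,v_M$ with $|v_M|\to\infty$ such that
\[
S_n(x)=p_M+v_M\Big(\frac nM+o(1)\Big)\qquad\text{for all but $o(M)$ integers }n<M .
\]
Comparing these expansions for $M$ and for $K\in[M/2,M]$ gives $v_K\sim v_MK/M$ and $p_K-p_M=o(|v_M|)$. The choice $K=M-1$ shows that the sign of $v_M$ is eventually constant. The choice $K=\lceil M/2\rceil$ gives
\[
|p_M/v_M|\le(\tfrac12+o(1))|p_K/v_K|+o(1),
\]
whence $p_M=o(|v_M|)$. Therefore $S_n(x)$ tends to $+\infty$ or to $-\infty$ along a set of density one. The sign is $T$-invariant, so after replacing $f$ by $-f$ if necessary, it is $+$ for almost every $x$.

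Choose $K\ge2$ such that the set
\[
F=\Big\{x:\ \#\{1\le n\le M:S_n(x)\ge1\}\ge\tfrac34M\ \text{ for all }M\ge K\Big\}
\]
has $\mu(F)>7/8$. Take $x\in F$ at which the ergodic theorem holds for $f$ and $\mathbf 1_F$. Put $n_0=0$, and let $n_{i+1}$ be the least $n>n_i$ with $T^nx\in F$ and $S_n(x)\ge S_{n_i}(x)+1$. Such an $n$ exists because $\frac78+\frac34>1$. If a gap $\ell=n_{i+1}-n_i$ exceeds $K$, then by minimality at least $\frac34(\ell-1)\ge\ell/2$ integers $n$ in this gap have $T^nx\notin F$. For large $i$, these long gaps therefore cover at most a quarter of $[0,n_i]$. Hence $S_{n_i}(x)\ge i\ge 3n_i/(4K)$, and so $\int f\dd\mu>0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{Preparatory Lemmas}

Replacing $f$ by $-f$ and changing $A_M,B_M$, we can pass from a limit law to any of its images under invertible affine maps. We may therefore take all laws from $\cP$ in normal form. The polynomials of Lemma \ref{ode}(b) can then be written as
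\[
Q=e_0+e_2y^2,\qquad L=l_0+l_1y,\qquad\text{where } e_0,e_2\in\{0,1\}\text{ and } l_1<e_2 .
\]
Let $\xi_1,\zeta_1,\xi_2,\zeta_2,\dots$ be independent random signs with mean zero. For small $h>0$, define random elements of $\Aff$ by
\[
\gamma_n(y)=y+\sqrt2\,h\,(e_0\xi_n+e_2\zeta_ny)+h^2L(y),\qquad \Pi_n=\gamma_1\circ\dots\circ\gamma_n,\qquad \Pi_0=\id .
\]
The variable $\log\slope(\gamma_n)$ has variance $O(h^2)$, and
\begin{equation}\label{drift}
\E\log\slope(\gamma_n)=(l_1-e_2)h^2+O(h^3)<0 .
\end{equation}
So $\slope(\Pi_n)$ almost surely decays exponentially, and $\Pi_n(0)$ converges. The law $\nu_h$ of the limit satisfies $\nu_h=\E[\gamma_1\nu_h]$.

\begin{lem}\label{walk}
We have $\nu_h\to\nu$ as $h\to0$.
\end{lem}

\begin{proof}
Choose $p\in(0,1)$ with $l_1+(p-1)e_2<0$, and put $V(y)=(1+y^2)^{p/2}$. The ratio $(QV''+LV')/V$ tends to $p(l_1+(p-1)e_2)$ as $|y|\to\infty$. Hence $QV''+LV'\le-2c_1V+c_2$ with constants $c_1,c_2>0$. We have $\gamma_1(y)-y=O(h(1+|y|))$ and $V'''(y)=O((1+|y|)^{p-3})$. For small $h$, Taylor's formula therefore gives
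\[
\E V(\gamma_1(y))=V(y)+h^2(QV''+LV')(y)+O(h^3V(y))\le(1-c_1h^2)V(y)+c_2h^2 .
\]
By induction, $\E V(\Pi_n(0))\le\max(1,c_2/c_1)$ for all $n$. By Fatou's lemma, the family $(\nu_h)$ is tight. Applying Taylor's formula to $\varphi\in C_c^\infty(\R)$ in the identity $\nu_h=\E[\gamma_1\nu_h]$, we get $\int(Q\varphi''+L\varphi')\dd\nu_h=O_\varphi(h)$. So every limit point of $(\nu_h)$ equals $\nu$ by Lemma \ref{ode}(b).
\end{proof}

For $\psi:\T\to\R$, $z\in\T$ and $t>0$, let $\psi_{z,t}$ be the law of $\psi(z+tU)$. It is within $2/t$ of $\psi_{0,1}$ in total variation.

\begin{df}[Blocks]
Let $\eps,c\in(0,1)$ and $E\subseteq\T$. A function $\psi:\T\to\R$ is an $(\eps,c)$-block for $\nu$ on $E$ if the following two conditions hold.
\begin{itemize}
\item[(B1)] $d(\psi_{0,1},\nu)\le\eps$.
\item[(B2)] For all $z\in E$ and $t>0$, there is $g\in\Aff$ with $\slope(g)\ge c/2$ and $d\big(g^{-1}(\psi_{z,t}*[c]\nu),\nu\big)\le\eps$.
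\end{itemize}
\end{df}

\begin{lem}\label{blocks}
Let $\eps\in(0,1)$. In each of the following cases and for all sufficiently small $c$, there is a trigonometric polynomial which is an $(\eps,c)$-block for $\nu$ on a measurable set $E$ as stated:
\begin{itemize}
\item[(a)] $\nu\in\cP$ is in normal form and $\lambda(E)\ge1-\eps$;
\item[(b)] $\nu$ is the standard Gaussian law and $E=\T$;
\item[(c)] $\nu$ is self-decomposable and $E=\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
A uniform perturbation of $\psi$ by $\eps c$ changes the distances in (B1) and (B2) by at most $2\eps$. As $\eps$ is arbitrary, it suffices to find continuous blocks. Fix $c$ so small that $\int\min(2,c|y|)\dd\nu\le\eps/2$. Then (B1) holds as soon as $d(\psi_{0,1}*[c]\nu,\nu)\le\eps/2$.

(a) We realize the random walk on $(\T,\lambda)$ by letting the $n$-th digit of $z$ in base $4$ determine $(\xi_n,\zeta_n)$. Let $\tau$ be the first $n$ with $\slope(\Pi_n)\le c$, and put $\psi=\Pi_\tau(0)$. Then $\slope(\Pi_\tau)=c(1+O(h))$. All terms $o(1)$ below refer to $h\to0$.

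Let $J$ be a $4$-adic interval of level $n$, that is, of length $4^{-n}$. The map $\Pi_{\min(n,\tau)}$ takes a constant value $\Pi_J$ on $J$, and $\slope(\Pi_J)\ge c/2$ for small $h$. Let $\sigma_J$ be the law of $\psi(z)$ for $z$ uniform on $J$. For bounded continuous $\varphi$, the sequence $\int\varphi\dd(\Pi_n\nu_h)$ is a bounded martingale. By optional stopping, the average of $\Pi_\tau\nu_h$ over $J$ is $\Pi_J\nu_h$. In other words, if $z$ is uniform on $J$ and $Y_h$ is independent of $z$ with law $\nu_h$, then
\[
\Pi_J^{-1}\big(\psi(z)+\slope(\Pi_\tau)Y_h\big)
\]
has law $\nu_h$. Replacing $\slope(\Pi_\tau)$ by $c$ changes this variable by $O(h|Y_h|)$. Replacing the law of $Y_h$ by $\nu$ then changes its law by at most $2d(\nu_h,\nu)$. Lemma \ref{walk} gives
\begin{equation}\label{adic}
d\big(\Pi_J^{-1}(\sigma_J*[c]\nu),\nu\big)=o(1)\qquad\text{uniformly in }J.
\end{equation}
For $J=\T$ we have $\Pi_J=\id$, which yields (B1).

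To pass to general arcs, put $K=\lfloor h^{-3}\rfloor$ and
\[
E_0=\{z:\ \tau(z)\le K,\ \ \|4^kz\|\ge h^4\text{ for }0\le k\le K\}.
\]
By \eqref{drift} and Chebyshev's inequality, $\lambda(\tau>K)\le\lambda(\slope(\Pi_K)>c)=o(1)$. The remaining conditions remove a set of measure at most $2(K+1)h^4$. So $\lambda(E_0)=1-o(1)$.

Let $z\in E_0$ and $t>0$. If the arc $[z,z+t]$ contains no point of $4^{-K}\Z$, it lies in an interval $J$ of level $K$ on which $\psi$ is constant. Then $\psi_{z,t}=\sigma_J$, and \eqref{adic} applies. Otherwise, let $k\in[0,K]$ be minimal such that the arc meets $4^{-k}\Z$. By the definition of $E_0$, we have $t\ge4^{-k}h^4$. If $k\ge1$, the arc lies in an interval $J$ of level $k-1$. If $k=0$, put $J=\T$. Let $p=\lceil5\log_4(1/h)\rceil$. Apart from a proportion at most $2h$, the arc consists of intervals $I\subseteq J$ of level $k+p$, with repetitions if it wraps around $\T$. For each of them, $\Pi_J^{-1}\Pi_I$ is a product of at most $p+1$ maps $\gamma_n$. Hence $|\Pi_J^{-1}\Pi_I|=O(ph)=o(1)$. Applying \eqref{adic} to the intervals $I$ and using convexity, we obtain
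\[
d\big(\Pi_J^{-1}(\psi_{z,t}*[c]\nu),\nu\big)=o(1)\qquad\text{uniformly in }z\in E_0\text{ and }t>0 .
\]

Finally, fix a small $h$ and let $\eta>0$ be small. By Lusin's theorem, $\psi$ agrees with a continuous function outside a set $W$ of measure at most $\eta^2$. By the Hardy--Littlewood maximal inequality, for all $z$ outside a set of measure $O(\eta)$, the set $W$ occupies a proportion at most $\eta$ of every arc $[z,z+t]$. Passing to the continuous function changes $\psi_{z,t}$ for these $z$, and also $\psi_{0,1}$, by at most $2\eta$ in total variation. This proves (a).

(b) Let $\psi(z)=\sqrt{2/n}\sum_{i=1}^n\cos(2\pi2^iz)$ with $n$ large. Kac's central limit theorem \cite{Kac} states that $\psi_{0,1}\to\nu$ as $n\to\infty$, which gives (B1). Given $z$ and $t$, define $k\ge0$ by $2^{-k-1}<\min(t,1)\le2^{-k}$, and put $p=\lfloor n^{1/4}\rfloor$. On the arc $[z,z+t]$, the terms with $i\le k$ vary by $O(n^{-1/2})$ in total. The terms with $k<i\le k+p$ contribute $O(n^{-1/4})$. The sum of the remaining $s=\max(n-k-p,0)$ terms has period $2^{-k-p}$. So its law on the arc is within $O(2^{-p})$ of the law of $\sqrt{2/n}\sum_{i=1}^{s}\cos(2\pi2^iU)$. By Kac's theorem, the latter is within $o(1)$ of the centred Gaussian law of variance $s/n$, uniformly in $0\le s\le n$. Hence $\psi_{z,t}*[c]\nu$ is uniformly within $o(1)$ of a Gaussian law with standard deviation at least $c$. This gives (B2).

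(c) Let $n$ be large, and put $b_i=c^{\min(i/n,1)}$ for $i\ge0$. By self-decomposability, $[b_i]\nu=\sigma_i*[c]\nu$ for some $\sigma_i\in\cM$, where we take $\sigma_i=\delta_0$ for $i\ge n$. For $i<n$, choose a continuous function $\chi_i$ on $\T$ with $\chi_i(0)=0$ whose law is within $1/n$ of $\sigma_i$. Such a function is obtained by approximating the quantile function of $\sigma_i$ in measure. Define a continuous function on $\T$ by
\[
\psi(z)=\chi_i(4^nz)\ \text{ on }[2^{-i-1},2^{-i}]\quad(0\le i<n),\qquad \psi=0\ \text{ on }[0,2^{-n}].
\]
If $2^{-i-1}<\min(t,1)\le2^{-i}$, then $\psi_{0,t}$ is within $O(1/n)$ of a convex combination $\sum_{j\ge i}w_j\sigma_j$ with $w_j\le2^{i-j}$. Therefore $[1/b_i](\psi_{0,t}*[c]\nu)$ is within $O(1/(cn))$ of $\sum_{j\ge i}w_j[b_j/b_i]\nu$. Since $c^{(j-i)/n}\le b_j/b_i\le1$, this measure tends to $\nu$ as $n\to\infty$, uniformly in $t$. This gives (B2), and the case $t=1$ gives (B1).
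\end{proof}

\subsection{Main Lemma and conclusion of the proof}

A measurable map $\theta:X\to\T$ will be called a \emph{$\delta$-clock} if, for all $x$, the increment $\theta(Tx)-\theta(x)$ lies in $[\delta,\delta+2\delta^2]$ modulo $1$. Adding a constant to $\theta$ preserves this property. If $\psi$ is Lipschitz and $\delta$ is small, then for all $x$ and $M$,
\begin{equation}\label{clock}
d\Big(\frac1M\sum_{n=0}^{M-1}\delta_{\psi(\theta(T^nx))},\ \psi_{\theta(x),M\delta}\Big)=O_\psi(\sqrt\delta).
\end{equation}
Indeed, for $M\le\delta^{-3/2}$ we have $\|\theta(T^{\lfloor u\rfloor}x)-\theta(x)-u\delta\|\le3\sqrt\delta$ for $0\le u<M$. For larger $M$, cut $[0,M)$ into integer intervals with lengths between $\delta^{-3/2}/3$ and $\delta^{-3/2}$. This shows that both measures in \eqref{clock} are within $O_\psi(\sqrt\delta)$ of $\psi_{0,1}$.

Suppose that $\delta$-clocks exist for arbitrarily small $\delta$, and let $\nu$ be as in one of the cases of Lemma \ref{blocks}. Put $\eps_j=2^{-j}$, $F_0=0$ and $C_0=M_0=1$. For $j=1,2,\dots$, we make the following choices in order.
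\begin{enumerate}
\item Choose $c_j\le\frac12$ so small that $C_j=C_{j-1}/c_j$ satisfies $\sup|F_{j-1}|\le\eps_jC_j$, and that Lemma \ref{blocks} provides an $(\eps_j,c_j)$-block $\psi^{(j)}$ on a set $E_j$.
\item Choose a $\delta_j$-clock $\theta_j$, and put $u_j=C_j\psi^{(j)}\circ\theta_j$ and $F_j=F_{j-1}+u_j$. We take $\delta_j$ so small that, for every $\delta_j$-clock, the distance in \eqref{clock} for $\psi^{(j)}$ is at most $\eps_jc_j$ and
\begin{equation}\label{slow}
\sup|u_j\circ T-u_j|\le\eps_j/M_{j-1}.
\end{equation}
\item Choose an integer $M_j>M_{j-1}$ with $M_j\delta_j\ge2/\eps_j$.
\end{enumerate}
By \eqref{slow}, the series
\begin{equation}\label{deff}
f=\sum_{j\ge1}(u_j\circ T-u_j)
\end{equation}
converges uniformly. So $f$ is bounded and has mean zero.

\begin{lem}\label{assembly}
The function \eqref{deff} satisfies a TDLT with limit $\nu$ at every $x$ such that $\theta_j(x)\in E_j$ for all large $j$.
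\end{lem}

\begin{proof}
In this proof, laws refer to a uniformly chosen integer $n\in[0,M)$. For $M\ge M_j$ and every $x\in X$, the three choices and (B1) show that
\begin{equation}\label{stage}
\text{the law of }F_j(T^nx)/C_j\text{ is within }4\eps_j\text{ of }\nu .
\end{equation}
Now let $j\ge2$ and $M_{j-1}\le M<M_j$. Applying \eqref{slow} to the terms of index greater than $j$, we get
\[
S_n(x)+F_j(x)=F_{j-1}(T^nx)+u_j(T^nx)+O(\eps_j),\qquad 0\le n<M .
\]
Cut $[0,M)$ into integer intervals with lengths between $M_{j-1}$ and $2M_{j-1}$. On each of them, $u_j(T^nx)$ varies by at most $2\eps_j$, and \eqref{stage} applies to $F_{j-1}$. So the law of $(S_n(x)+F_j(x))/C_{j-1}$ is within $O(\eps_j)$ of the convolution of $\nu$ with the law of
\[
u_j(T^nx)/C_{j-1}=c_j^{-1}\psi^{(j)}(\theta_j(T^nx)).
\]
By the second choice, it is therefore within $O(\eps_j)$ of
\[
[1/c_j]\Big(\psi^{(j)}_{\theta_j(x),M\delta_j}*[c_j]\nu\Big).
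\]
All implied constants are absolute. If $\theta_j(x)\in E_j$, let $g$ be given by (B2), and put $H(y)=C_jg(y)-F_j(x)$. The map $y\mapsto g^{-1}(c_jy)$ has slope at most $2$, so $d(H^{-1}\omega_M(x),\nu)=O(\eps_j)$. Since $\slope(H)\ge C_{j-1}/2\to\infty$, this is the required TDLT.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The map $T$ is aperiodic. By Alpern's tower theorem \cite{Alp}, for every $n$ the space is, up to a null set, the disjoint union of two Rokhlin towers of heights $n$ and $n+1$. Assign the values $i/n$ and $i/(n+1)$, respectively, to their $i$-th levels. After discarding one invariant null set, this gives a $\frac1{n+1}$-clock for every $n$.

We carry out the construction with the blocks of Lemma \ref{blocks}(a). By Fubini's theorem, we can add a constant to $\theta_j$ so that $\mu(\theta_j\notin E_j)\le\eps_j$. The Borel--Cantelli lemma and Lemma \ref{assembly} complete the proof.
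\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $X_0$ be the set of points whose two-sided orbit avoids the discontinuities of $f$. It is an invariant $G_\delta$ set of full measure, and it is dense by minimality. The maps $x\mapsto\omega_M(x)$ are continuous on $X_0$.

\emph{Step 1: the convergence is uniform on $X_0$.} Every invariant Borel set is meagre or comeagre \cite[Theorem 8.46]{Kec}. By Lemma \ref{inv}, some $Z_\vartheta$ is comeagre. Since $\cM$ is separable, $\nu_x$ takes a constant value $\nu$ on a comeagre set. Put
\[
X_{k,j}=\{x\in X_0:\ \omega_M(x)\in\cU,\ b(\omega_M(x))\ge k,\ d(\omega_M(x)^*,\nu)\le1/k\ \text{ for all }M\ge j\}.
\]
This set is closed in $X_0$, because $\{\rho\in\cU:b(\rho)\ge k\}=\{\rho:\Phi(\rho,k)\le\vartheta\}$ is closed in $\cM$. For fixed $k$, the union over $j$ is comeagre. By Baire's theorem, some $X_{k,j}$ contains $X_0\cap V$ for a non-empty open set $V$. By minimality and compactness, every orbit enters $V$ within a bounded time. So, for large $M$ and every $x\in X_0$, there is $g\in\Aff$ with $\slope(g)\ge k$ and $d(g^{-1}\omega_M(x),\nu)\le2/k$. By \eqref{canon},
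\begin{equation}\label{unif}
\omega_M(x)^*\to\nu\quad\text{and}\quad b(\omega_M(x))\to\infty\qquad\text{uniformly in }x\in X_0 .
\end{equation}
Theorem \ref{thm1} now shows that $\nu\in\cP$. The laws (IV) and (V) have a tail that decays only polynomially. It therefore suffices to prove that the tails of $\nu$ decay exponentially.

\emph{Step 2: exponential tails.} Fix $x\in X_0$ and choose $K$ with $\nu(|y|\ge K)<1/8$. By \eqref{unif}, there is $M_0$ such that $\omega_J\in\cU$ and $\omega_J^*(|y|>K)\le1/8$ for every interval $J$ of non-negative integers with $\#J\ge M_0$. Among the dyadic subintervals of $[0,2^j)\cap\Z$ with at least $M_0$ elements, choose one, say $I$, for which $\beta=b(\omega_I)$ is maximal. As $j\to\infty$, we have $\beta\to\infty$. Since $f$ is bounded, also $\#I\to\infty$, and so $\omega_I^*\to\nu$.

For dyadic $J\subseteq I$, let $a_J=a(\omega_J)$ if $\#J\ge M_0$. Otherwise let $a_J$ be any value of $S_n(x)$ on $J$. If $j$ is so large that $K\beta\ge M_0\sup|f|$, then each set
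\[
E_J=\{n\in J:|S_n(x)-a_J|>K\beta\}
\]
satisfies $\#E_J\le\#J/8$. We claim that for all $i\ge0$ and all dyadic $J\subseteq I$,
\begin{equation}\label{JN}
\#\{n\in J:|S_n(x)-a_J|>2iK\beta\}\le2^{-i}\#J .
\end{equation}
This is trivial for $i=0$. For the inductive step, consider the maximal dyadic intervals $D\subseteq J$ with $\#(D\cap E_J)>\#D/4$. They are proper subintervals of $J$, they cover $E_J$, and together they have at most $4\#E_J\le\#J/2$ elements. By maximality, $\#(D\cap E_J)\le\#D/2$. So $D$ contains a point outside $E_J\cup E_D$, and thus $|a_J-a_D|\le2K\beta$. Every $n\in J$ with $|S_n(x)-a_J|>2(i+1)K\beta$ therefore lies in some $D$ and satisfies $|S_n(x)-a_D|>2iK\beta$. Summing the induction hypothesis over $D$ proves \eqref{JN}.

Taking $J=I$ and letting $j\to\infty$, we obtain $\nu(|y|>2iK)\le2^{-i}$. Hence $\nu$ is Gaussian, and \eqref{unif} gives the theorem.
\end{proof}

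\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{The listed laws occur.} For badly approximable $\alpha$, apply Theorem A with $\beta=1/2$. For the last column, note that one of the maps $x\mapsto\pm qx$ is a $\|q\alpha\|$-clock. We use the construction of Section \ref{sec4} with $\theta_j(x)=\pm r_jx+z_j$, where $r_j$ is a positive integer and $z_j\in\T$. For the first row, take the blocks of Lemma \ref{blocks}(c) and $z_j=0$. For the second row, take those of (a) and any $z_j$, and use the Borel--Cantelli lemma. For the third row, take those of (b). Lemma \ref{assembly} gives the TDLT at $x=0$, at almost every $x$, and at every $x$, respectively.

The $j$-th term of \eqref{deff} is a trigonometric polynomial. Its $C^s$ norm is at most $K_jr_j^s\|r_j\alpha\|$ for $s\le j$, and it is bounded by $K_je^{K_jr_j}\|r_j\alpha\|$ on the strip $|\mathrm{Im}\,x|\le1$. Here $K_j$ depends only on $j$, $C_j$ and $\psi^{(j)}$, which are fixed before $r_j$ is chosen. If $\alpha$ is not badly approximable, we can choose $r_j$ so that the $C^1$ norm is at most $2^{-j}$. If $\alpha$ is a Liouville number, we can do the same for the $C^j$ norm. If $\liminf\|q\alpha\|^{1/q}=0$, we can do it for the supremum on the strip. This gives the stated regularity.

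\emph{No other laws occur in the last two rows of the last column.} Let $f$ have bounded variation and mean zero. It has at most countably many discontinuities. So Theorem \ref{thm1} settles the second row, and Theorem \ref{thm3} settles the third.

\emph{One point, $\alpha$ badly approximable.} Suppose that a TDLT with limit $\nu$ and scaling $(B_M)$ holds at $x$, and let $y\in\T$. Put $\eps=\min(B_M,M)^{-1/2}$. Using the largest $q_k\le\eps M$, we find $0\le j\le\eps M$ with $\|x+j\alpha-y\|=O(1/(\eps M))$. The points $n\alpha$, $0\le n<M$, are separated by at least a constant multiple of $1/M$. So the short arcs joining $y+n\alpha$ to $x+(n+j)\alpha$, $0\le n<M$, cover each point $O(1/\eps)$ times. Hence
\[
S_n(y)=S_{n+j}(x)-S_j(x)+O(\Var(f)/\eps),\qquad 0\le n\le M .
\]
Since $j=o(M)$ and $1/\eps=o(B_M)$, a TDLT with limit $\nu$ holds at $y$. As $y$ is arbitrary, $\nu$ is Gaussian by Theorem \ref{thm3}. This settles the whole column for badly approximable $\alpha$.

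\emph{One point, $\alpha$ arbitrary.} Suppose that a TDLT with limit $\nu$ holds at $x$. We may assume $\nu=\nu^*$, and we write $b_M=b(\omega_M(x))$. Let $q=q_k$ and $y\in\T$. Choose $0\le j<q$ with $\|x+j\alpha-y\|\le2/q$. The short arcs joining $y+n\alpha$ to $x+(n+j)\alpha$, $0\le n<q$, cover each point at most five times. Together with \eqref{DK}, this gives
\[
|S_n(y)-S_{(n+j)\bmod q}(x)+S_j(x)|\le6\Var(f),\qquad 0\le n<q .
\]
So $\omega_q(y)$ arises from a translate of $\omega_q(x)$ by moving mass over distances at most $6\Var(f)$. We apply this to $y=x+iq\alpha$ for $0\le i<\ell$. It follows that, in the same sense and with the same error,
\begin{equation}\label{conv}
\omega_{\ell q}(x)\ \text{ arises from }\ \omega_q(x)*\sigma\quad\text{for some }\sigma\in\cM .
\end{equation}

Next, $b_{(\ell+1)q_k}/b_{\ell q_k}\to1$ as $k\to\infty$, uniformly in $\ell\ge1$. It suffices to check this along sequences on which $\ell\to\infty$ or $\ell$ is constant. In the first case, $\omega_{\ell q_k}$ and $\omega_{(\ell+1)q_k}$ differ by $o(1)$ in total variation. In the second case, by \eqref{DK}, both arise from $\omega_{q_k}$ by moving mass over bounded distances. In either case \eqref{canon} applies.

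Given $c\in(0,1)$, let $\ell_k$ be the least $\ell$ with $b_{\ell q_k}\ge b_{q_k}/c$. It exists because $b_M\to\infty$, and by the previous paragraph $b_{q_k}/b_{\ell_kq_k}\to c$. Normalizing \eqref{conv}, we obtain $\rho_k*\sigma_k\to\nu$ with $\rho_k\to[c]\nu$ and some $\sigma_k\in\cM$. Since $(\rho_k*\sigma_k)$ and $(\rho_k)$ are tight, so is $(\sigma_k)$. Any limit point $\sigma$ satisfies $\nu=([c]\nu)*\sigma$. Thus $\nu$ is self-decomposable.
\end{proof}

\end{document}
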